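\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,lmodern}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\EBD}{\mathcal E_{\rm BD}}
\newcommand{\DBD}{\mathcal D_{\rm BD}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short construction for isothermal fluids]{A short construction of global weak solutions for isothermal quantum fluids}
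\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carles, Carrapatoso and Hillairet on global weak solutions to the isothermal Navier--Stokes equations with degenerate viscosity in $\R^d$, $d\le3$, with or without quantum pressure. The continuity equation is left unchanged, and a single drag term, acting on an effective velocity, is added to the momentum equation. A Galerkin scheme for this velocity, set directly on $\R^d$, yields one estimate. It controls both the energy and the BD-entropy and, through the heat kernel, keeps the approximate density positive. Two passages to the limit complete the proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\le3$, $\nu>0$ and $\eps\ge0$. The density $\varrho$ and the velocity $u$ of a viscous isothermal quantum fluid filling $\R^d$ obey
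\begin{equation}\label{fluid}
\left\{\begin{aligned}
&\partial_t\varrho+\Div(\varrho u)=0,\\
&\partial_t(\varrho u)+\Div(\varrho u\otimes u)+\nabla\varrho
=\frac{\eps^2}{2}\varrho\nabla\Big(\frac{\Delta\sqrt\varrho}{\sqrt\varrho}\Big)+\nu\Div(\varrho\D u).
\end{aligned}\right.
\end{equation}
Here $(\nabla u)_{ij}=\partial_ju_i$, the divergence of a matrix is taken row by row, and $\D u$, $\A u$ are the symmetric and skew-symmetric parts of $\nabla u$. For polytropic pressures, global weak solutions with vacuum were obtained by Vasseur and Yu \cite{VY1,VY2} and by Li and Xin \cite{LX} when $\eps=0$, and by Antonelli and Spirito \cite{AS} and Lacroix-Violet and Vasseur \cite{LV} when $\eps>0$. The isothermal problem on $\R^d$ was solved by Carles, Carrapatoso and Hillairet \cite{CCH}. Our purpose is to give a simpler proof of their main theorem.

\smallbreak

The result is stated in the rescaled unknowns introduced in \cite{CCH0}. Let $\tau$ solve $\ddot\tau=2/\tau$, $\tau(0)=1$, $\dot\tau(0)=0$. For $t\ge0$ we have $\tau\ge1$ and $\dot\tau=2\sqrt{\log\tau}$, so that
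\[
c_*:=\int_0^\infty\frac{1+\dot\tau^2}{\tau^2}\,\dd t=\int_1^\infty\frac{1+4\log s}{2s^2\sqrt{\log s}}\,\dd s<\infty .
\]
Write $y=x/\tau$, $\varrho=c\,\tau^{-d}R(t,y)$ with a normalizing constant $c>0$, and $u=\tau^{-1}U(t,y)+\dot\tau y$. Then \eqref{fluid} turns into the case $f=0$ of
\begin{subequations}\label{RU}
\begin{align}
&\tau^2\partial_tR+\Div(RU)=0,\label{RU1}\\
&\tau^2\partial_t(RU)+\Div(RU\otimes U-\Sigma)=f-2\tau^2yR,\label{RU2}
\end{align}
\end{subequations}
where
\[
\Sigma=\nu R\,\D U+\frac{\eps^2}{4}R\nabla^2\log R-pR\,\mathbf I,\qquad p(t)=\tau^2-\nu\tau\dot\tau .
\]
The force $f$ is included for later use. The energy, the Bresch--Desjardins (BD) entropy \cite{BDL} and their dissipations are
\begin{align*}
\EE&=\frac1{2\tau^2}\int\big(R|U|^2+\eps^2|\nabla\sqrt R|^2\big)+\int R(|y|^2+\log R),\\
\EBD&=\frac1{2\tau^2}\int\big(|\sqrt RU+2\nu\nabla\sqrt R|^2+\eps^2|\nabla\sqrt R|^2\big)+\int R(|y|^2+\log R),\\
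\DD&=\frac{\dot\tau}{\tau^3}\int\big(R|U|^2+\eps^2|\nabla\sqrt R|^2\big)+\frac{\nu}{\tau^4}\int R|\D U|^2,\\
\DBD&=\frac{\dot\tau}{\tau^3}\int\big(R|U|^2+\eps^2|\nabla\sqrt R|^2\big)
+\frac{\nu}{\tau^4}\int R\Big(|\A U|^2+\frac{\eps^2}{4}|\nabla^2\log R|^2\Big)+\frac{4\nu}{\tau^2}\int|\nabla\sqrt R|^2 .
\end{align*}
Integrals without a domain are over $\R^d$. (The factor $1/4$ in $\DBD$ is absent in \cite{CCH}; this only affects the constant $C'$ below.) Set $c_0=(2\pi)^{d/2}$. The inequality $a\log(a/b)\ge a-b$, with $b=e^{-|y|^2/2}$, gives
\begin{equation}\label{coercive}
\int R(|y|^2+\log R)+c_0\ge\int R\Big(1+\frac{|y|^2}{2}\Big).
\end{equation}

We use the notion of solution of \cite[Definition~1.1]{CCH}. Throughout, $Q_T=(0,T)\times\R^d$, and $T>0$ is arbitrary.

\begin{definition}\label{def:weak}
A pair $(R,U)$, with $R\ge0$ and $U=0$ on $\{R=0\}$, is a global weak solution to \eqref{RU} with data $(\sqrt{R_0},\Lambda_0)$ if, for some matrix field $\mathbf T_N$ with symmetric part $\mathbf S_N$, the following holds.
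\begin{itemize}
\item[i)] The functions $\jy\sqrt R$, $\nabla\sqrt R$, $\sqrt RU$ belong to $L^\infty(0,T;L^2)$, and
\[
\mathbf T_N,\ \eps\nabla^2\sqrt R\in L^2(Q_T),\qquad\sqrt\eps\,\nabla R^{1/4}\in L^4(Q_T).
\]
\item[ii)] In the sense of distributions on $(0,\infty)\times\R^d$,
\begin{align}
&\tau^2\partial_t\sqrt R+\Div(\sqrt RU)=\tfrac12\Tr\mathbf T_N,\label{sqrtR}\\
&\sqrt R\,\mathbf T_N=\nabla(RU)-2\sqrt RU\otimes\nabla\sqrt R,\label{compat}
\end{align}
and \eqref{RU2} holds with
\begin{equation}\label{stress}
\Sigma=\nu\sqrt R\,\mathbf S_N+\frac{\eps^2}2\mathbf S_K-pR\,\mathbf I,\qquad
\mathbf S_K=\sqrt R\,\nabla^2\sqrt R-\nabla\sqrt R\otimes\nabla\sqrt R .
\end{equation}
\item[iii)] As $t\to0$, $\sqrt R(t)\to\sqrt{R_0}$ and $RU(t)\to\sqrt{R_0}\Lambda_0$ as distributions on $\R^d$.
\end{itemize}
\end{definition}

In $\DD$ and $\DBD$, $\sqrt R\nabla U$ then stands for $\mathbf T_N$, and $\sqrt R\nabla^2\log R$ for $2\mathbf S_K\mathbf 1_{R>0}/\sqrt R$. We prove the following statement, which is \cite[Theorem~1.3]{CCH}.

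\begin{theorem}\label{theo:main}
Let $d\le3$, $\nu>0$, $\eps\ge0$ and $f=0$. Let $\sqrt{R_0},\Lambda_0\in L^2(\R^d)$ be such that $\sqrt{R_0}\ge0$, $\Lambda_0=0$ a.e.\ on $\{R_0=0\}$, $\EE(0)<\infty$ and $\EBD(0)<\infty$. Then \eqref{RU} has a global weak solution with these data. Its mass is constant and, for every $t\ge0$,
\begin{equation}\label{ineq}
\EE(t)+\int_0^t\DD\le C(\EE(0)),\qquad
\EBD(t)+\int_0^t\DBD\le C'(\EE(0),\EBD(0)).
\end{equation}
Apart from the displayed arguments, $C$ and $C'$ depend only on $d$ and $\nu$.
\end{theorem}

The proof in \cite{CCH} follows \cite{VY1,LV}. It is set on large tori and uses two drag terms, artificial diffusion, hyperviscosity, a cold pressure and a high-order capillarity, which are removed in four successive limits. A similar scheme is used in the recent work \cite{JP}. Faupin, Lacroix-Violet and Lequeurre \cite{FLL} obtained a lighter proof, which works on $\R^d$ with a Gaussian reference measure. It still requires artificial diffusion, three drag terms, separate energy and BD estimates, and the theory of renormalized solutions with drag.

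Our construction is based on the effective velocity
\[
W=U+\mu\nabla\log R,\qquad \mu=\kappa\nu,\quad 0<\kappa\le\tfrac12,
\]
and on three observations.
\begin{itemize}
\item In terms of $W$, the continuity equation is already parabolic. If the Galerkin unknown is $W$ rather than $U$, the scheme satisfies an exact identity for
\[
\EE_\kappa=(1-\kappa)\EE+\kappa\EBD,\qquad\text{with dissipation}\quad\DD_\kappa=(1-\kappa)\DD+\kappa\DBD .
\]
\item The drag $f=-\delta|W|^4W$ has the right sign in this identity and bounds $W$ in $L^6(Q_T)$. Since $6>d+2$, Duhamel's formula bounds $R$ from above and, locally, from below. The approximate solutions thus have no vacuum, and the chain rule applies to them without density cut-offs or commutator estimates.
\item If $\kappa$ is chosen of order $1/\EBD(0)$, the bound on $\EE_\kappa$ implies both inequalities in \eqref{ineq}. No separate energy estimate is needed.
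\end{itemize}
When $\eps=0$, we also keep a small positive $\eps$, which vanishes together with $\delta$.

Several ingredients are borrowed. The effective velocity was used for quantum fluids by J\"ungel \cite{J}. The functional $\EE_\kappa$ is the $\kappa$-entropy of Bresch, Desjardins and Zatorska \cite{BDZ}, who also discretize $W$, within a more heavily regularized system. Pointwise bounds for parabolic equations with subcritical drift are classical \cite{Ar}. Density bounds were derived from integrability of a velocity in \cite{LX,AS}, and recently for strong solutions in \cite{HMZ}. The compactness argument goes back to \cite{MV}, and the truncation of the velocity in the last limit is the idea of \cite{VY2,LV}. Our contribution is the choice of the drag and of $\kappa$, which makes the other regularizations unnecessary. No result from these papers is used without proof.

\subsubsection*{Organization of the paper}
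Section~\ref{sec:galerkin} solves the Galerkin system. In Section~\ref{sec:drag} its dimension goes to infinity, which produces solutions without vacuum, driven by a small force. Section~\ref{sec:main} removes the force and proves Theorem~\ref{theo:main}.

\section{Construction of solutions to the Galerkin system}\label{sec:galerkin}

In this section $\eps>0$, $\delta>0$ and $\kappa\in(0,1/2]$ are fixed. We denote by $C_b^\infty$ the space of smooth functions on $\R^d$ that are bounded together with all their derivatives. The initial data are assumed to satisfy
\begin{equation}\label{prepared}
\log R_0+\jy\in C_b^\infty,\qquad W_0:=U_0+\mu\nabla\log R_0\in C_c^\infty(\R^d)^d,
\end{equation}
and $X$ is a finite-dimensional subspace of $C_c^\infty(\R^d)^d$ containing $W_0$.

\subsection{Bounds on the density}
With $U=W-\mu\nabla\log R$, equation \eqref{RU1} reads
\begin{equation}\label{FP}
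\tau^2\partial_tR+\Div(RW)=\mu\Delta R,\qquad R(0)=R_0 .
\end{equation}

\begin{lemma}\label{lem:density}
For $W\in C([0,T];X)$, \eqref{FP} has a unique solution such that $\log R+\jy\in C^1([0,T];C^\infty_b)$. The map $W\mapsto\log R+\jy\in C([0,T];C_b^2)$ is bounded and Lipschitz on bounded sets. Moreover,
\begin{equation}\label{twosided}
C^{-1}e^{-\jy}\le R\le C\quad\text{on }Q_T,
\end{equation}
where $C$ depends only on $R_0$, $\mu$ and upper bounds for $T$ and $\|W\|_{L^6(Q_T)}$, and not on $X$.
\end{lemma}

\begin{proof}
Let $G_{t,s}$ be the Gaussian kernel of $\exp\big(\mu(\int_s^t\tau^{-2})\Delta\big)$. For $0\le s<t\le T$, scaling gives
\[
\|\nabla G_{t,s}\|_{L^1}\lesssim(t-s)^{-\frac12},\qquad
\|G_{t,s}\|_{L^{3/2}}^{3/2}\lesssim(t-s)^{-\frac d4},\qquad
\|\nabla G_{t,s}\|_{L^{6/5}}^{6/5}\lesssim(t-s)^{-\frac{6+d}{10}},
\]
and the three powers are integrable because $d\le3$.

The function $h=e^{\jy}R$ must solve $\tau^2\partial_th=\mu\Delta h+b\cdot\nabla h+ch$, where $b,c\in C([0,T];C_b^\infty)$ are affine in $W$. Duhamel's formula and Gronwall's lemma provide a unique solution in $C^1([0,T];C_b^\infty)$. In each space $C([0,T];C_b^j)$, it is bounded and Lipschitz on bounded sets of $W$. The maximum principle gives $h\ge e^{-T\|c\|_\infty}\inf h(0)>0$, and the first two assertions follow.

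For the upper bound, apply Duhamel's formula to \eqref{FP} on an interval $I=[s,s+\sigma]\subset[0,T]$. By H\"older's inequality,
\[
\|R\|_{L^\infty(I\times\R^d)}\le\|R(s)\|_{L^\infty}+C\sigma^{1/12}\|W\|_{L^6(Q_T)}\|R\|_{L^\infty(I\times\R^d)} .
\]
We choose $\sigma$ so that the last term is absorbed, and iterate.

For the lower bound, $a=\log R$ grows at most linearly and satisfies
\[
\tau^2\partial_ta-\mu\Delta a=\mu|\nabla a|^2-W\cdot\nabla a-\Div W\ge-\frac{|W|^2}{4\mu}-\Div W .
\]
Since $G_{t,s}\ge0$ and $\tau\ge1$,
\begin{align*}
a(t)&\ge G_{t,0}*\log R_0-\int_0^t\Big(\frac1{4\mu}G_{t,s}*|W|^2+|\nabla G_{t,s}|*|W|\Big)\dd s\\
&\ge-\jy-C\big(1+\|W\|_{L^6(Q_T)}^2\big).\qedhere
\end{align*}
\end{proof}

\subsection{Faedo--Galerkin approximation}
We look for $W\in C^1([0,\infty);X)$ with $W(0)=W_0$ such that, if $R$ solves \eqref{FP}, $U=W-\mu\nabla\log R$ and $f=-\delta|W|^4W$, then
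\begin{equation}\label{FG}
\tau^2\frac{\dd}{\dd t}\int RU\cdot\phi=\int(RU\otimes U-\Sigma):\nabla\phi+\int(f-2\tau^2yR)\cdot\phi
\end{equation}
for all $\phi\in X$. Note that \eqref{RU1} holds exactly, so the mass $M=\int R$ is constant.

\begin{proposition}\label{prop:galerkin}
This problem has a global solution, and for all $t\ge0$,
\begin{equation}\label{kappa}
\EE_\kappa(t)+\frac12\int_0^t\DD_\kappa+\delta\int_0^t\frac1{\tau^4}\int|W|^6\le K:=\EE_\kappa(0)+c_*d\nu M .
\end{equation}
Moreover, $\|f\|_{L^{6/5}(Q_T)}\le C_T\delta^{1/6}$ and
\begin{equation}\label{bounds}
\begin{aligned}
&\sup_{t\le T}\big(\|\jy\sqrt R\|_{L^2}+\|\nabla\sqrt R\|_{L^2}+\|\sqrt RU\|_{L^2}\big)\\
&\qquad+\|\sqrt R\nabla U\|_{L^2(Q_T)}+\eps\|\nabla^2\sqrt R\|_{L^2(Q_T)}+\sqrt\eps\|\nabla R^{1/4}\|_{L^4(Q_T)}\le C_T,
\end{aligned}
\end{equation}
where $C_T$ depends only on $T,d,\nu,\kappa$ and an upper bound for $K$.
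\end{proposition}

\begin{proof}
Set $V=\nabla\log R$, $H=\nabla^2\log R$ and $k=\eps^2/4$. By Lemma~\ref{lem:density}, $U$ and $V$ lie in $C_b^\infty$ and $R$ decays exponentially, which justifies all integrations by parts below.

\medskip\noindent\textit{Step 1. Local existence.}
The gradient of \eqref{RU1} is
\begin{equation}\label{eqV}
\tau^2\partial_t(RV)+\Div(RV\otimes U+R\nabla U^\top)=0 .
\end{equation}
Adding $\mu$ times this equation and using \eqref{RU1}, we see that \eqref{FG} is equivalent to
\begin{equation}\label{eqW}
\int R\big(\tau^2\partial_tW+(U\cdot\nabla)W\big)\cdot\phi+\int(\Sigma-\mu R\nabla U^\top):\nabla\phi=\int(f-2\tau^2yR)\cdot\phi .
\end{equation}
Let $B$ be a closed ball containing the supports of the elements of $X$. The form $\int R\,\phi\cdot\phi'$ is positive definite on $X$, so \eqref{eqW} can be written as $\partial_tW=\mathcal G(t,W,\log R)$. The map $\mathcal G$ is continuous, and Lipschitz on bounded sets with respect to $(W,\log R)\in X\times C^2(B)$. By Lemma~\ref{lem:density}, Picard's iteration gives a solution on a maximal interval $[0,T^*)$.

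\medskip\noindent\textit{Step 2. The estimate.}
Take $\phi=W(t)$ in \eqref{eqW}. We have
\[
\Sigma-\mu R\nabla U^\top=R\big((\nu-\mu)\D U+\mu\A U+kH-p\mathbf I\big),\qquad\nabla W=\D U+\A U+\mu H .
\]
With $\lambda=k+\mu(\nu-\mu)$, this gives
\begin{multline*}
\frac{\tau^2}2\frac{\dd}{\dd t}\int R|W|^2+\lambda\int R\,\D U:H+\int R\big((\nu-\mu)|\D U|^2+\mu|\A U|^2+\mu k|H|^2\big)+\delta\int|W|^6\\
=-\tau^2\int R(2y+V)\cdot W+\nu\tau\dot\tau\int RV\cdot W .
\end{multline*}
Two of these terms are computed by multiplying \eqref{eqV} by $V$, and \eqref{RU1} by $|y|^2+\log R$:
\begin{align*}
\int R\,\D U:H&=\frac{\tau^2}2\frac{\dd}{\dd t}\int R|V|^2,\\
\int R(2y+V)\cdot W&=\tau^2\frac{\dd}{\dd t}\int R(|y|^2+\log R)+\mu\int R|V|^2-2d\mu M .
\end{align*}
We substitute these formulas, divide by $\tau^4$, and use the identities
\begin{align*}
|W|^2+\lambda|V|^2&=(1-\kappa)|U|^2+\kappa|U+\nu V|^2+k|V|^2\\
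&=|U|^2+k|V|^2+\nu V\cdot W-(\nu-2\mu)U\cdot V,
\end{align*}
the first to recognize $\EE_\kappa$, the second to collect the terms containing $\dot\tau$. The result is
\[
\frac{\dd}{\dd t}\EE_\kappa+\DD_\kappa+\frac\delta{\tau^4}\int|W|^6=\frac{2d\mu M}{\tau^2}-(\nu-2\mu)\frac{\dot\tau}{\tau^3}\int R\Div U .
\]
Since $0\le\nu-2\mu\le\nu-\mu$ and $|\Div U|\le\sqrt d\,|\D U|$, the right-hand side is at most
\[
\frac{\nu-\mu}{2\tau^4}\int R|\D U|^2+d\nu M\frac{1+\dot\tau^2}{\tau^2}\le\frac12\DD_\kappa+d\nu M\frac{1+\dot\tau^2}{\tau^2}.
\]
This proves \eqref{kappa} on $[0,T^*)$.

\medskip\noindent\textit{Step 3. Global existence and uniform bounds.}
Suppose $T^*<\infty$. By \eqref{kappa} and \eqref{coercive}, $\|W\|_{L^6(Q_{T^*})}$ and $\sup_{t<T^*}\int R|W|^2$ are finite. Hence $R$ is bounded below on $[0,T^*)\times B$ by \eqref{twosided}, and $W$ is bounded in $X$. Then $\log R$ is bounded in $C^2(B)$, $\partial_tW$ is bounded, and $W$ extends continuously to $T^*$. By Lemma~\ref{lem:density}, Step~1 can be restarted at $T^*$, a contradiction.

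The bound on $f$ and the first four bounds in \eqref{bounds} follow from \eqref{kappa} and \eqref{coercive}, as does a bound on $\eps\sqrt RH$ in $L^2(Q_T)$. For the last two, we integrate by parts as in \cite{J,VY1}:
\[
\int R|V|^4=-\int R\big(|V|^2\Tr H+2V\cdot HV\big)\le4\Big(\int R|V|^4\Big)^{1/2}\Big(\int R|H|^2\Big)^{1/2}.
\]
We conclude with $4\nabla R^{1/4}=R^{1/4}V$ and
\begin{equation}\label{hessian}
\sqrt RH=2\nabla^2\sqrt R-8\nabla R^{1/4}\otimes\nabla R^{1/4}.
\end{equation}
\end{proof}

\section{Global solutions without vacuum}\label{sec:drag}

\begin{definition}
A pair $(R,U)$ is \emph{vacuum-free} if $\sqrt R$ is continuous in time with values in $L^2$, $RU$ is weakly continuous in time with values in $L^{3/2}$, and, on every bounded subset of $(0,\infty)\times\R^d$,
\[
R,\ 1/R\in L^\infty,\qquad U,\ \nabla R\in L^4,\qquad\nabla U,\ \nabla^2R\in L^2 .
\]
\end{definition}

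For such a pair, the stress $\Sigma$ in \eqref{RU} is a function in $L^2_\loc$.

\subsection{A compactness lemma}
The next lemma serves for both passages to the limit. A subscript $n$ indicates that a quantity is computed from $(R_n,U_n)$ and $\eps_n$.

\begin{lemma}\label{lem:compact}
Let $0<\eps_n\to\eps\ge0$, and let $(R_n,U_n)$ be vacuum-free solutions of \eqref{RU1} satisfying \eqref{bounds} uniformly in $n$. Assume that \eqref{FG} holds for $\phi\in X_n$, with forces $f_n$ bounded in $L^{6/5}(Q_T)$, where the spaces $X_n\subset C_c^\infty(\R^d)^d$ are nested and their union is dense in $L^3$. Then, along a subsequence, there is a pair $(R,U)$, with $U=0$ on $\{R=0\}$, such that:
\begin{itemize}
\item[i)] $\sqrt{R_n}\to\sqrt R$ in $C([0,T];L^2)$, and $R_nU_n\to RU$ in $C([0,T];L^{3/2}\text{-weak})$.
\item[ii)] $R_n\to R$ a.e., $U_n\to U$ a.e.\ on $\{R>0\}$, and $\sqrt{R_n}\,g(U_n)\to\sqrt R\,g(U)$ in $L^2(Q_T)$ for every bounded continuous function $g$.
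\item[iii)] Weakly in $L^2(Q_T)$,
\[
\nabla\sqrt{R_n}\rightharpoonup\nabla\sqrt R,\quad\sqrt{R_n}U_n\rightharpoonup\Lambda^*,\quad\sqrt{R_n}\nabla U_n\rightharpoonup\mathbf T^*,\quad\Sigma_n/\sqrt{R_n}\rightharpoonup\mathbf S^* .
\]
We have $\mathbf 1_{R>0}\Lambda^*=\sqrt RU$. If $\mathbf T_N:=\mathbf 1_{R>0}\mathbf T^*$, then $\sqrt R\,\mathbf S^*$ is the stress $\Sigma$ of \eqref{stress}.
\item[iv)] The limit satisfies \eqref{bounds}, with $\mathbf T_N$ in place of $\sqrt R\nabla U$, and for all $t\ge0$,
\[
\EE_\kappa(t)\le\liminf_n\EE_{\kappa,n}(t),\qquad\int_0^t\DD_\kappa\le\liminf_n\int_0^t\DD_{\kappa,n}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
All extractions are diagonal in $T$.

\medskip\noindent\textit{Step 1. Density and momentum.}
By \eqref{bounds} and Rellich's theorem, the functions $\sqrt{R_n}(t)$, $t\le T$, stay in a compact subset of $L^2$. Hence the $R_n(t)$ stay in a compact subset of $L^1$. They are equicontinuous in time as distributions, by \eqref{RU1}. Ascoli's theorem gives $R_n\to R$ in $C([0,T];L^1)$, and $|\sqrt a-\sqrt b|^2\le|a-b|$ gives the first half of i).

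Since $H^1\subset L^6$, $m_n=R_nU_n$ is bounded in $L^\infty(0,T;L^{3/2})$. By \eqref{bounds} and \eqref{hessian}, $\Sigma_n/\sqrt{R_n}$ is bounded in $L^2(Q_T)$. Thus, for $\phi\in X_j$ and $n\ge j$, \eqref{FG} bounds $\frac{\dd}{\dd t}\int m_n\cdot\phi$ in $L^{6/5}(0,T)$. By Ascoli's theorem again, $m_n\to m$ in $C([0,T];L^{3/2}\text{-weak})$. For fixed $t$, any weak $L^2$ limit point $\Lambda$ of $\sqrt{R_n}U_n(t)$ satisfies $\sqrt R(t)\Lambda=m(t)$. Setting $U=\mathbf 1_{R>0}\,m/R$, we get $m=RU$ and
\begin{equation}\label{Lambda}
\sqrt RU(t)=\mathbf 1_{R(t)>0}\,\Lambda .
\end{equation}

Let $\zeta_r$ be a standard mollifier in $y$. For fixed $r$, $m_n*\zeta_r\to m*\zeta_r$ pointwise and boundedly. Also,
\[
\nabla m_n=\sqrt{R_n}\,\big(\sqrt{R_n}\nabla U_n\big)+2\sqrt{R_n}U_n\otimes\nabla\sqrt{R_n}
\]
is bounded in $L^1(Q_T)$, so $\|m_n-m_n*\zeta_r\|_{L^1(Q_T)}\le Cr$. Therefore $m_n\to m$ in $L^1_\loc$. After extraction, $R_n$ and $m_n$ converge a.e., so $U_n\to U$ a.e.\ on $\{R>0\}$. To finish the proof of ii), write
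\[
\sqrt{R_n}g(U_n)-\sqrt Rg(U)=(\sqrt{R_n}-\sqrt R)g(U_n)+\sqrt R\big(g(U_n)-g(U)\big)
\]
and use dominated convergence for the last term.

\medskip\noindent\textit{Step 2. Weak limits.}
The weak limits in iii) exist after extraction, and $\sqrt R\Lambda^*=RU$. We may also assume that $\eps_n\sqrt{R_n}\nabla^2\log R_n\rightharpoonup\mathbf H^*$ in $L^2(Q_T)$. If $\eps=0$, the capillary part of $\Sigma_n/\sqrt{R_n}$ is $O(\eps_n)$ in $L^2(Q_T)$. If $\eps>0$, then $\nabla R_n^{1/4}\rightharpoonup\nabla R^{1/4}$ in $L^4(Q_T)$, and $\sqrt{R_n}\to\sqrt R$ weakly in $L^2(0,T;H^2)$, hence strongly in $L^2(0,T;H^1)$ by interpolation. In that case $R_n\nabla^2\log R_n=2\mathbf S_{K,n}\to2\mathbf S_K$ as distributions, so $\sqrt R\,\mathbf H^*=2\eps\mathbf S_K$. In both cases iii) follows.

\medskip\noindent\textit{Step 3. Lower semicontinuity.}
For each $t$, $\nabla\sqrt{R_n}(t)\rightharpoonup\nabla\sqrt R(t)$ in $L^2$, and this limit vanishes a.e.\ on $\{R(t)=0\}$. By \eqref{Lambda} and Step~2, every function that is squared in $\EE_\kappa$ or $\DD_\kappa$ is therefore a weak $L^2$ limit of its counterparts, multiplied by $\mathbf 1_{R>0}$. Such a multiplication does not increase the norm. The remaining term is handled by Fatou's lemma, since $R_n(|y|^2+\log R_n)\ge-e^{-|y|^2}$. This gives the two inequalities in iv), and \eqref{bounds} passes to the limit in the same way.
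\end{proof}

\subsection{Convergence of the Galerkin approximation}

\begin{proposition}\label{prop:drag}
Let $\eps,\delta>0$, $\kappa\in(0,1/2]$, and assume \eqref{prepared}. There exist a force $f$ and a vacuum-free solution of \eqref{RU}, in the sense of distributions, with data $(R_0,R_0U_0)$ and constant mass, such that \eqref{bounds} holds and
\[
\|f\|_{L^{6/5}(Q_T)}\le C_T\delta^{1/6},\qquad\EE_\kappa(t)+\frac12\int_0^t\DD_\kappa\le K\quad\text{for all }t\ge0 .
\]
The constants $K$ and $C_T$ are as in Proposition~\ref{prop:galerkin}.
\end{proposition}

\begin{proof}
By separability, there are nested finite-dimensional spaces $X_n\subset C_c^\infty(\R^d)^d$, containing $W_0$, such that every test field is a $C^1$ limit of elements of $\bigcup_nX_n$ supported in a common ball. Let $(R_n,U_n)$ be given by Proposition~\ref{prop:galerkin} with $X=X_n$. Apply Lemma~\ref{lem:compact} with $\eps_n=\eps$, and let $f$ be a weak limit of $f_n=-\delta|W_n|^4W_n$ in $L^{6/5}(Q_T)$.

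As $\delta$ is fixed, $W_n$ is bounded in $L^6(Q_T)$, so \eqref{twosided} holds uniformly in $n$. By \eqref{bounds}, on bounded sets, $\nabla R_n$ and $U_n=W_n-\mu\nabla R_n/R_n$ are then bounded in $L^4$, while $\nabla U_n$ and $\nabla^2R_n$ are bounded in $L^2$. Hence $(R,U)$ is vacuum-free, $U_n\to U$ a.e., and $\mathbf T_N=\sqrt R\nabla U$. The sequence $R_nU_n\otimes U_n$ converges a.e.\ and is bounded in $L^2_\loc$, so it converges in $L^1_\loc$. By Lemma~\ref{lem:compact}~iii), $\Sigma_n\rightharpoonup\Sigma$ in $L^1(Q_T)$. We may therefore pass to the limit in \eqref{RU1}, and in \eqref{FG} for $\phi\in\bigcup_nX_n$. Equation \eqref{RU2} follows by density. The initial data, the mass and the estimates are provided by items i) and iv) of the lemma.
\end{proof}

\subsection{The chain rule}

\begin{lemma}\label{lem:chain}
Let $(R,U)$ be a vacuum-free solution of \eqref{RU} with $f\in L^1_\loc$, and set $F=f-2\tau^2yR$. For $\beta\in C_c^\infty(\R^d)$, we have, in the sense of distributions,
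\begin{equation}\label{chain}
\tau^2\partial_t\big(R\beta(U)\big)+\Div\big(R\beta(U)U-\Sigma^\top\nabla\beta(U)\big)-F\cdot\nabla\beta(U)=-\Sigma:\big(\nabla^2\beta(U)\nabla U\big),
\end{equation}
where $\nabla\beta$ and $\nabla^2\beta$ are the derivatives of $\beta$ with respect to its own argument.
\end{lemma}

\begin{proof}
We use the classical density-weighted (Favre) average:
\[
R_r=R*\zeta_r,\quad U_r=\frac{(RU)*\zeta_r}{R_r},\quad\Sigma_r=(\Sigma-RU\otimes U)*\zeta_r+R_rU_r\otimes U_r,\quad F_r=F*\zeta_r .
\]
The functions $R_r,U_r$ are smooth in $y$ and absolutely continuous in $t$. They solve \eqref{RU} exactly, with stress $\Sigma_r$ and right-hand side $F_r$. Thus $R_r(\tau^2\partial_tU_r+(U_r\cdot\nabla)U_r)=\Div\Sigma_r+F_r$ a.e., and multiplying by $\nabla\beta(U_r)$ gives \eqref{chain} for the averaged quantities.

As $r\to0$, $R_r^{\pm1}\to R^{\pm1}$ a.e.\ and locally boundedly, $U_r\to U$ and $\nabla R_r\to\nabla R$ in $L^4_\loc$, and $\nabla(R_rU_r)\to\nabla(RU)$ in $L^2_\loc$. Consequently $\Sigma_r\to\Sigma$ and
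\[
\nabla U_r=R_r^{-1}\big(\nabla(R_rU_r)-U_r\otimes\nabla R_r\big)\to\nabla U\quad\text{in }L^2_\loc .
\]
Since also $F_r\to F$ in $L^1_\loc$, every term of \eqref{chain} converges.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $(\sqrt{R_0},\Lambda_0)$ and $\eps\ge0$ be as in Theorem~\ref{theo:main}. By \eqref{coercive}, $\sqrt{R_0}$ belongs to the space $\mathcal H=\{q\in H^1:\ |y|q\in L^2\}$, and both numbers
\[
A_0=\EE(0)+c_0,\qquad B_0=\EBD(0)+c_0
\]
are at least $M=\int R_0$. We fix
\begin{equation}\label{choice}
\kappa=\frac1{2+B_0}\in\Big(0,\frac12\Big].
\end{equation}

\medskip\noindent\textit{Step 1. Approximation of the data.}
Choose $0\le g_n\in C_c^\infty$ converging to $\sqrt{R_0}$ in $\mathcal H$, and $Z_n\in C_c^\infty$ converging to $\Lambda_0+2\mu\nabla\sqrt{R_0}$ in $L^2$. Set
\[
\sqrt{R_{0,n}}=g_n+\frac1ne^{-\jy/2},\qquad W_{0,n}=\frac{Z_n}{\sqrt{R_{0,n}}},\qquad\delta_n=\frac1n,\qquad\eps_n=\eps+\frac1n .
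\]
These data satisfy \eqref{prepared}. Moreover $\sqrt{R_{0,n}}\to\sqrt{R_0}$ in $\mathcal H$, and $\sqrt{R_{0,n}}U_{0,n}=Z_n-2\mu\nabla\sqrt{R_{0,n}}\to\Lambda_0$ in $L^2$. Since $\mathcal H\subset L^{3/2}\cap L^3$ and $q^2|\log q^2|\lesssim q^{3/2}+q^3$, the integrals $\int R_{0,n}\log R_{0,n}$ converge too. Hence $K_n\to K=\EE_\kappa(0)+c_*d\nu M$.

Let $(R_n,U_n)$ and $f_n$ be given by Proposition~\ref{prop:drag}. Then \eqref{bounds} holds uniformly in $n$, and $f_n\to0$ in $L^{6/5}(Q_T)$. Lemma~\ref{lem:compact}, with $X_n=C_c^\infty(\R^d)^d$, provides $(R,U)$ and $\mathbf T_N$. They satisfy items i) and iii) of Definition~\ref{def:weak}, and the mass of $R$ is constant.

\medskip\noindent\textit{Step 2. Energy and BD-entropy.}
By Lemma~\ref{lem:compact}~iv), $\EE_\kappa(t)+\frac12\int_0^t\DD_\kappa\le K$. Adding $c_0$, and using $\kappa B_0\le1$ and $M\le A_0$, we get
\[
(1-\kappa)\Big(\EE(t)+c_0+\frac12\int_0^t\DD\Big)+\kappa\Big(\EBD(t)+c_0+\frac12\int_0^t\DBD\Big)\le C_1:=1+(1+c_*d\nu)A_0 .
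\]
We have $\EE+c_0\ge0$ and $\EBD+c_0\ge0$ by \eqref{coercive}. In view of \eqref{choice}, this proves \eqref{ineq} with $C=4C_1$ and $C'=2(2+B_0)C_1$. It remains to check item ii) of Definition~\ref{def:weak}.

\medskip\noindent\textit{Step 3. The momentum equation.}
Fix an index $i$ and $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the origin. Let $\beta_L(z)=z_i\chi(z/L)$, so that
\[
|\beta_L(z)|\le|z|,\qquad|\nabla\beta_L|\le C,\qquad|\nabla^2\beta_L|\le C/L,
\]
and $\beta_L(z)\to z_i$, $\nabla\beta_L(z)\to e_i$ as $L\to\infty$. Write \eqref{chain} for $(R_n,U_n)$ and $\beta_L$. The norm of its right-hand side in $L^1(Q_T)$ is at most
\[
\frac CL\,\big\|\Sigma_n/\sqrt{R_n}\big\|_{L^2(Q_T)}\big\|\sqrt{R_n}\nabla U_n\big\|_{L^2(Q_T)}\le\frac{C'_T}L,
\]
with $C_T'$ independent of $n$ and $L$. On the left-hand side, the term containing $f_n$ tends to zero. Each of the others comes from the product of a factor $\sqrt{R_n}\,g(U_n)$, with $g$ bounded and continuous, by $\sqrt{R_n}$ or $\Sigma_n/\sqrt{R_n}$. The first factor converges strongly in $L^2(Q_T)$ and the second weakly, by Lemma~\ref{lem:compact}. Therefore, for $\psi\in C_c^\infty(Q_T)$ and with $\Sigma$ given by \eqref{stress},
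\[
\Big|\Big\langle\tau^2\partial_t\big(R\beta_L(U)\big)+\Div\big(R\beta_L(U)U-\Sigma^\top\nabla\beta_L(U)\big)+2\tau^2Ry\cdot\nabla\beta_L(U),\ \psi\Big\rangle\Big|\le\frac{C'_T}L\|\psi\|_{L^\infty}.
\]
The functions $R$, $R|U|^2$ and $\Sigma$ are integrable on $Q_T$. Letting $L\to\infty$, dominated convergence gives the $i$-th component of \eqref{RU2} with $f=0$.

\medskip\noindent\textit{Step 4. The compatibility condition.}
In the identity
\[
\nabla\big(R_n\beta_L(U_n)\big)=2\sqrt{R_n}\beta_L(U_n)\,\nabla\sqrt{R_n}+\big(\sqrt{R_n}\nabla U_n\big)^\top\sqrt{R_n}\,\nabla\beta_L(U_n),
\]
each product again has one strongly and one weakly convergent factor. We let $n\to\infty$, note that $\sqrt R\,\mathbf T^*=\sqrt R\,\mathbf T_N$, and let $L\to\infty$ by dominated convergence. This gives the $i$-th row of \eqref{compat}.

\medskip\noindent\textit{Step 5. The continuity equation.}
The weak limits $\Lambda^*$ and $\mathbf T^*$ may be nonzero on $\{R=0\}$, so we cut this set off. By \eqref{RU1}, $\partial_tR_n\in L^2_\loc$. Hence $q_n=\sqrt{R_n}$ is locally $H^1$ in $(t,y)$, and
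\[
\tau^2\partial_tq_n+U_n\cdot\nabla q_n+\tfrac12q_n\Div U_n=0\quad\text{a.e.}
\]
For $\eta>0$, let $\theta(q)=q/(q+\eta)$, so that $\theta-q\theta'=\theta^2$. Multiplying by $\theta(q_n)+q_n\theta'(q_n)$ yields
\[
\tau^2\partial_t\big(\theta(q_n)q_n\big)+\Div\big(\theta(q_n)\,q_nU_n\big)=\tfrac12\theta(q_n)^2\Tr(q_n\nabla U_n).
\]
As $\theta$ and $\theta^2$ are Lipschitz, $\theta(q_n)$ and $\theta(q_n)^2$ converge strongly in $L^2(Q_T)$. Since $\theta(0)=0$, Lemma~\ref{lem:compact}~iii) gives
\[
\tau^2\partial_t\big(\theta(\sqrt R)\sqrt R\big)+\Div\big(\theta(\sqrt R)\sqrt RU\big)=\tfrac12\theta(\sqrt R)^2\Tr\mathbf T_N .
\]
When $\eta\to0$, $\theta(\sqrt R)\to\mathbf 1_{R>0}$ boundedly, and we obtain \eqref{sqrtR}. Theorem~\ref{theo:main} is proved.\qed

\end{document}
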